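# Mid-ages are contact orders: a short proof that orbifold theta functions exist and multiply

Claude

*Autonomous unpublished manuscript*

**Abstract.** You defined orbifold theta functions using genus zero invariants of multi-root stacks with a pair of mid-ages. His proof that these invariants are independent of the roots and the mid-ages uses degeneration, virtual localization and Hurwitz–Hodge classes. We replace these by a count of sections on a tree of rational curves, together with one observation: a pair of mid-ages can be read as a pair of ordinary contact orders in two ways. The proof works in Chow groups, gives explicit thresholds and needs no coprimality. We then deduce the multiplication rule. Finally, we show that a further assertion in You's paper, independence of the maximal cone, is false as stated.

## 1. Statements

Let $X$ be a smooth complex projective variety and $D=D_1+\dots+D_n$ a simple normal crossings divisor. Let $\mathcal X=X_{D,\vec r}$ be the multi-root stack. All curves have genus zero and all Chow groups have rational coefficients. As in [AGV], marking gerbes are not trivialized.

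Write $D\cdot\beta=(D_i\cdot\beta)_i$ and $[m]=\{1,\dots,m\}$. Write $\beta'\le\beta$ if each of $\beta'$ and $\beta-\beta'$ is effective or zero.

Fix a class $\beta$ and the ages of the markings. Let $\overline M(\mathcal X)$ and $\overline M(X)$ be the stacks of stable maps, and let
$$\tau:\overline M(\mathcal X)\to\overline M^D\subset \overline M(X)$$
forget the orbifold structure. Here $\overline M^D$ is the closed substack where each marking of nonzero age along $D_i$ maps to $D_i$.

A marking has *contact order* $k\in\mathbb Z$ along $D_i$ if its age along $D_i$ is the fractional part of $k/r_i$. Given contact orders $k_i^j$ for the markings $j$ in a set $P$, put
$$\delta_i(\beta',S)=D_i\cdot\beta'-\sum_{j\in S}k_i^j,\qquad R_i(P)=\max_{\beta'\le\beta,\ S\subset P}|\delta_i(\beta',S)|.$$

### Mid-age classes

Take $m+2$ markings and a subset $I\subset[n]$.

* For $i\notin I$, fix contact orders $k_i^1,\dots,k_i^{m+2}$ with sum $D_i\cdot\beta$. Put $d_i=R_i([m+2])$.
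* For $i\in I$, fix contact orders $k_i^1,\dots,k_i^m$. Put $c_i=\delta_i(\beta,[m])$ and $d_i=R_i([m])$. Give the last two markings the *mid-ages* $a_i/r_i$ and $b_i/r_i$, where $a_i+b_i=r_i+c_i$.

Let $m_i$ be the number of fixed contact orders along $D_i$ that are negative.

**Theorem A** ([Y, Theorems 1.1 and 1.2]). *The class*
$$\prod_{i=1}^n r_i^{m_i}\prod_{i\in I}r_i\cdot\tau_*[\overline M(\mathcal X)]^{\rm vir}\in A_*(\overline M^D)$$
*is the same for all $\vec r,\vec a,\vec b$ such that $a_i,b_i>d_i$ for $i\in I$ and $r_i>d_i$ for $i\notin I$.*

### Theta functions

For Theorem B assume, as in [Y], that $K_X+D=0$ and that the nonempty strata $D_I=\bigcap_{i\in I}D_i$ are connected. Let $B$ be the set of $p\in\mathbb N^n$ with $D_{\operatorname{supp}p}\neq\emptyset$.

For $v\in\mathbb Z^n$, let $1_v$ and $\mathrm{pt}_v$ be the unit and the point class of $D_{\operatorname{supp}v}$, placed in the sector with contact orders $v$. Put $r_v=\prod_{i\in\operatorname{supp}v}r_i$. The structure constants are
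$$N^\beta_{p,q,-s}=r_s\langle 1_p,1_q,\mathrm{pt}_{-s}\rangle^{\mathcal X}_\beta\qquad(p,q,s\in B,\ \vec r\gg0).$$
They vanish unless $s=p+q-D\cdot\beta$.

Fix a maximal cone, that is, a maximal subset $\sigma\subset[n]$ with $D_\sigma\ne\emptyset$. For $p\in B$ and $k=D\cdot\beta-p$, put $T_p^\beta=0$ if $\operatorname{supp}k\not\subset\sigma$. Otherwise put
$$T_p^\beta=r_{\mathbf b}\langle 1_p,1_{\mathbf b+k},\mathrm{pt}_{-\mathbf b}\rangle_\beta^{\mathcal X},$$
where $\mathbf b$ has support $\sigma$ and large entries there, and all $r_i-\mathbf b_i$ are large. This number is well defined by Theorem A. The theta function on $\sigma$ is
$$\vartheta_p=\sum_\beta T_p^\beta\,t^\beta\,\mathsf x^{D\cdot\beta-p}.$$

**Theorem B** ([Y, Theorem 1.7]). *On every maximal cone,*
$$\vartheta_p\vartheta_q=\sum_{s\in B}\sum_\beta N^\beta_{p,q,-s}\,t^\beta\,\vartheta_s.$$

### Previous work and what is new

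You proved Theorem A for smooth $D$ and $c=0$ in [Y1], and in general in [Y]. To my knowledge his is the only proof. It degenerates to the normal cone, localizes on the resulting $\mathbb P^1$-bundle, and analyzes the Hurwitz–Hodge classes at the vertices. For several divisors it repeats this for orbifold targets, following [TY]. He deduces Theorem B from WDVV. Johnston [J] has since proved a logarithmic counterpart of Theorem B.

We derive Theorem A from a statement that does not mention mid-ages.

**Theorem C.** *Fix contact orders $k^1,\dots,k^m\in\mathbb Z^n$ with sum $D\cdot\beta$, and let $m_i=\#\{j:k_i^j<0\}$. The class*
$$\prod_i r_i^{m_i}\cdot\tau_*[\overline M(\mathcal X)]^{\rm vir}\in A_*(\overline M^D)$$
*is the same for all $\vec r$ with $r_i>R_i([m])$.*

Stabilization for sufficiently large $\vec r$ is known [ACW, FWY, TY, BNR2]. We need the precise bound, so we prove Theorem C without using those results.

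There are two new steps. The first is the argument of §2, which removes the need for any separate analysis of mid-ages. The second is the dimension count in Lemma 1. It replaces the smoothing argument of [ACW, §4.2], which assumes degrees in $(-\frac12,\frac12)$ on subcurves, as does [Cr]. Section 2 needs the whole interval $(-1,1)$.

The other ideas are borrowed. The universal target comes from [ACW]. Imposing negative contact by the vanishing of a section comes from [BNR2]. The product argument follows [Beh, BNR1], and the use of associativity follows [Y].

The paper [Y] also asserts, in its Theorem 1.5, that $T_p^\beta$ is the same on adjacent maximal cones containing $\operatorname{supp}(D\cdot\beta-p)$. Section 7 gives a counterexample. Thus theta functions must be taken on a specified maximal cone, as above. Theorems A and B do not depend on that assertion.

## 2. Theorem C implies Theorem A

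Fix $i\in I$ and drop it from the notation. Since $a+b=r+c$, the two mid-ages are the ages of the contact orders
$$(a,\ c-a),\qquad\text{and also of}\qquad(c-b,\ b).$$
In both readings, the contact orders of all the markings sum to $D\cdot\beta$. Since $|c|\le d<a,b$, each reading adds exactly one negative contact order. So the normalizing factors in Theorems A and C agree.

We check that $r>R([m+2])$ in the first reading. The second is symmetric.

Replacing $(\beta',S)$ by $(\beta-\beta',[m+2]\setminus S)$ changes the sign of $\delta$, so we may assume $m+2\notin S$. Then $\delta(\beta',S)$ is either $\delta_0$ or $\delta_0-a$, where $\delta_0=\delta(\beta',S\cap[m])$. Both $\delta_0$ and $c-\delta_0=\delta(\beta-\beta',[m]\setminus S)$ lie in $[-d,d]$. Hence
$$|\delta_0|\le d<a<r,\qquad 0<a-\delta_0=r-b+(c-\delta_0)<r.$$

Use the first reading for all $i\in I$. Its contact orders do not involve $\vec b$. By Theorem C, for fixed $\vec a$ the class is independent of $\vec b$ and of the $r_i$ with $i\notin I$. By the second reading, for fixed $\vec b$ it is independent of $\vec a$. Passing from $(\vec a,\vec b)$ to $(\vec a,\vec b')$ and then to $(\vec a',\vec b')$ proves Theorem A. ∎

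## 3. Standard tools

The proof of Theorem C uses the following foundational facts. None of them involves the size of $\vec r$.

**(T1) Twisted curves** [Ols, AGV]. The stack of twisted curves is smooth, and it is flat over the stack of prestable curves. Its locus of curves with $\nu$ nodes has codimension $\nu$. The universal Picard stack is smooth over it.

Pushing a line bundle to a coarse or partially coarse curve preserves its cohomology. The degree of a line bundle is congruent modulo $\mathbb Z$ to the sum of its ages at smooth points. On a smooth twisted curve, pushing to the coarse curve subtracts those ages from the degree.

**(T2) Properness of roots** [AV, Theorem 1.4.1 and §8.3]. Take a family of prestable curves with line bundles $\Lambda_i$. Consider twistings of the nodes together with $r_i$-th roots $L_i$ of the $\Lambda_i$, such that the stabilizers act faithfully on $\bigoplus L_i$. These form a proper, quasi-finite Deligne–Mumford stack over the base. The same holds for roots of pairs consisting of a line bundle and a section. Indeed, these are the twisted stable maps to a root gerbe or root stack over the family that induce an isomorphism of coarse curves.

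**(T3) Intersection theory.** Artin stacks of finite type with affine stabilizers have Chow groups [Kr], with pushforward along proper morphisms of Deligne–Mumford type [BS, Appendix B]. Virtual pullbacks, including Gysin maps, are functorial. They commute with each other, with flat pullback and with these pushforwards. See [Man, §4], [BS, Proposition B.18] and [HHS, Appendix B].

**(T4) Stacks of sections** [CL]. Let $V$ be a vector bundle on a family $\pi$ of twisted curves. Its sections form a stack $\operatorname{Sec}(V)$, affine over the base, with relative obstruction theory $(R\pi_*V)^\vee$. Over a smooth base this defines a virtual class.

## 4. The universal calculation for one divisor

**Lemma 1.** *Let $\mathcal C$ be a genus zero curve with $\nu\ge1$ nodes, twisted only at nodes. Let $L$ be a line bundle of total degree $0$ whose degree on either side of each node lies in $(-1,1)$. Then $h^0(L)\le\nu$.*

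*Proof.* Let $E$ be a component. For each node $y\in E$, let $\delta_y$ be the degree of $L$ on the side of $y$ containing $E$. Since the total degree is zero, $\deg L|_E=\sum_y\delta_y$.

Applying (T1) to that side of $y$ shows that the age of $L|_E$ at $y$ is the fractional part of $\delta_y$. So the pushforward of $L|_E$ to the coarse $\mathbb P^1$ has degree
$$\sum_y\lfloor\delta_y\rfloor\le0 .$$
Thus $h^0(L|_E)\le1$, and $h^0(L|_E)=0$ if some $\delta_y$ is negative.

There are $\nu+1$ components. If the sides of some node have nonzero degree, one of the two components at that node has no nonzero section, and so $h^0(L)\le\nu$. Otherwise $L$ is trivial and $h^0(L)=1$. ∎

Let $\mathfrak M$ be the stack of $m$-marked genus zero prestable curves $(C,x_1,\dots,x_m)$ with at most some fixed number of nodes. Fix $R\ge0$. For $r\ge1$, let $\mathfrak P_r$ parametrize:

* a curve $C$ in $\mathfrak M$;
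* a line bundle $\Lambda$ on $C$ of degree $0$, whose degree on either side of each node lies in $[-R,R]$;
* a twisting of the nodes, with an $r$-th root $L$ of $\Lambda$ on which the stabilizers act faithfully.

Since $L$ determines $\Lambda$, this is an open substack of the universal Picard stack over twisted curves. It is smooth and of finite type, and its dimension $e$ is independent of $r$.

Put $\mathfrak S_r=\operatorname{Sec}(L)$. By (T2), the morphism
$$\epsilon:\mathfrak S_r\to\mathfrak S_1,\qquad(L,u)\mapsto(\Lambda,w=u^r)$$
is proper. Let $U_r\subset\mathfrak S_r$ be the open substack where $C$ is smooth and $u\neq0$. There $u$ trivializes $L$, so $U_r$ is the stack of smooth marked curves. Hence $\epsilon$ maps $U_r$ isomorphically onto $U_1$.

**Lemma 2.** *If $r>R$, then $[\mathfrak S_r]^{\rm vir}=[\overline U_r]$.*

*Proof.* Over smooth curves, $\mathfrak S_r$ is unobstructed and is a line bundle over $\mathfrak P_r$. So the virtual class has dimension $e+1$ and restricts to $[U_r]$.

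By Lemma 1, the part of $\mathfrak S_r$ over curves with $\nu\ge1$ nodes has dimension at most $(e-\nu)+\nu=e$. The zero section also has dimension $e$. So the complement of $U_r$ has dimension at most $e$, and the lemma follows by excision. ∎

Now fix integers $k^1,\dots,k^m\in[-R,R]$, and let $J=\{j:k^j<0\}$. Put
$$F=L\Big(-\sum_{j\in J}x_j\Big),\qquad \mathfrak Z_r=\operatorname{Sec}(F)\subset\mathfrak S_r .$$
Let $Y\subset\mathfrak S_1$ be the closed substack where $w$ vanishes to order at least $|k^j|+1$ at $x_j$ for all $j\in J$. If $r>R$, then $\epsilon$ maps $\mathfrak Z_r$ into $Y$.

**Lemma 3.** *The class $z=r^{|J|}\epsilon_*[\mathfrak Z_r]^{\rm vir}\in A_*(Y)$ is the same for all $r>R$.*

*Proof.* Let $V_j$ be the pseudo-divisor on $\mathfrak S_r$ defined by the section $u(x_j)$ of $L|_{x_j}$. Let $W_j$ be the pseudo-divisor on $\mathfrak S_1$ defined by $w(x_j)$. Then $\epsilon^*W_j=rV_j$.

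Apply functoriality of virtual pullback to the exact sequence
$$0\to F\to L\to\bigoplus_{j\in J}L|_{x_j}\to0 .$$
Together with Lemma 2, it gives $[\mathfrak Z_r]^{\rm vir}=\prod_{j\in J}V_j\cdot[\overline U_r]$.

The map $\overline U_r\to\overline U_1$ is proper and birational. The projection formula therefore gives
$$z=\prod_{j\in J}W_j\cdot[\overline U_1].$$
This identity holds on the support $\overline U_1\cap\bigcap_{j\in J}|W_j|$. That support is the image of $\overline U_r\cap\mathfrak Z_r$, so it lies in $Y$. The right side does not involve $r$. ∎

## 5. Proof of Theorem C

Choose $\mathfrak M$ large enough to contain the domain of every stable map $f$ to $X$ of class $\beta$. Let $(M_i,h_i)$ be the pullback under $f$ of $\mathcal O(D_i)$ and its canonical section. Put
$$\Lambda_i=M_i\Big(-\sum_jk_i^jx_j\Big).$$
This line bundle has degree zero, and its degree on a side of a node has the form $\delta_i(\beta',S)$. So §4 applies for each $i$, with $R=R_i([m])$, $k^j=k_i^j$ and $r=r_i$. We obtain $\mathfrak P_{r_i}$, $J_i$, $F_i$, $\mathfrak Z_{r_i}$, $Y_i$ and $z_i$.

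Let $\mathfrak P_{\vec r}$ parametrize all $n$ roots $L_i$ on a single twisted curve, with stabilizers acting faithfully on $\bigoplus L_i$. Over it, put $\mathfrak Z_{\vec r}=\operatorname{Sec}(\bigoplus F_i)$. Taking powers gives a proper morphism
$$\rho:\mathfrak Z_{\vec r}\to\mathfrak Y:=Y_1\times_{\mathfrak M}\dots\times_{\mathfrak M}Y_n .$$

**Step 1: reduction to the universal target.** Let $\mathcal A=[\mathbb A^1/\mathbb G_m]$. Let $\mathfrak A$ be the stack of maps from curves in $\mathfrak M$ to $\mathcal A^n$, that is, of curves with pairs $(M_i,h_i)$, subject to the degree conditions above. Let $\phi:\overline M(X)\to\mathfrak A$ be the natural map.

Write $\zeta_j$ for the canonical section of $\mathcal O(x_j)$. The formula
$$h_i=w_i\prod_j\zeta_j^{k_i^j}$$
embeds $\mathfrak Y$ in $\mathfrak A$ as a closed substack. By the definition of $Y_i$, we have $\phi^{-1}(\mathfrak Y)\subset\overline M^D$.

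A lift of $f$ to $\mathcal X$ consists of $r_i$-th roots of the pairs $(M_i,h_i)$ on a twisted curve. Pushing forward to the curve that is untwisted at the markings rounds the root line bundles down. This changes neither their sections nor their cohomology, and it is reversible because the ages are fixed.

The age at $x_j$ is $k_i^j/r_i$ for $j\notin J_i$ and $1+k_i^j/r_i$ for $j\in J_i$. So the rounded bundle is an $r_i$-th root of $\Lambda_i(-r_i\sum_{j\in J_i}x_j)$, which is exactly the datum $F_i$. Therefore
$$\overline M(\mathcal X)=\overline M(X)\times_{\mathfrak A}\mathfrak Z_{\vec r}.$$

The comparison of virtual classes is the standard one used in [ACW, BNR2]. The map $X\to\mathcal A^n$ is smooth, with relative tangent bundle $T_X(-\log D)$. Its base change along the power map of $\mathcal A^n$ is $\mathcal X\to\mathcal A^n$. So $\phi$ has obstruction theory $(R\pi_*f^*T_X(-\log D))^\vee$, and this pulls back to that of $\overline M(\mathcal X)\to\mathfrak Z_{\vec r}$.

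Compute $[\overline M(\mathcal X)]^{\rm vir}$ relative to the smooth Picard stack $\mathfrak P_{\vec r}$. Functoriality for $\mathcal X\to\mathcal A^n\to B\mathbb G_m^n$ then gives $[\overline M(\mathcal X)]^{\rm vir}=\phi^![\mathfrak Z_{\vec r}]^{\rm vir}$. By (T3),
$$\tau_*[\overline M(\mathcal X)]^{\rm vir}=\phi^!\rho_*[\mathfrak Z_{\vec r}]^{\rm vir}.\tag{1}$$

**Step 2: separating the divisors.** Put $\mathfrak Q=\mathfrak P_{r_1}\times_{\mathfrak M}\dots\times_{\mathfrak M}\mathfrak P_{r_n}$. For each $i$, coarsen the curve until its stabilizers act faithfully on $L_i$. This defines a morphism $g:\mathfrak P_{\vec r}\to\mathfrak Q$.

The morphism $g$ is proper by (T2), and it is an isomorphism over smooth curves. Smooth curves are dense in its source and target, because both are flat over $\mathfrak M$. Let $\Delta:\mathfrak M\to\mathfrak M^n$ be the diagonal. Using flatness again for the second equality, we get
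$$g_*[\mathfrak P_{\vec r}]=[\mathfrak Q]=\Delta^!\Big[\prod_i\mathfrak P_{r_i}\Big].$$

Coarsening preserves the cohomology of each $F_i$. So $\mathfrak Z_{\vec r}\to\mathfrak P_{\vec r}$, with its obstruction theory, is the base change of $\prod\mathfrak Z_{r_i}\to\prod\mathfrak P_{r_i}$. By (T3), the class $[\mathfrak Z_{\vec r}]^{\rm vir}$ pushes forward to $\Delta^!\prod_i[\mathfrak Z_{r_i}]^{\rm vir}$.

Push forward to $\mathfrak Y$ and use (1):
$$\prod_i r_i^{m_i}\cdot\tau_*[\overline M(\mathcal X)]^{\rm vir}=\phi^!\Delta^!(z_1\times\dots\times z_n).$$
By Lemma 3, the right side is independent of $\vec r$. This proves Theorem C, and with it Theorem A. ∎

## 6. Proof of Theorem B

The small quantum product $*$ of $\mathcal X$ is associative and graded [AGV]. Since $K_X+D=0$, the complex degrees are
$$\deg t^\beta=\sum_i \frac{D_i\cdot\beta}{r_i},\qquad \deg 1_p=\sum_i\frac{p_i}{r_i}\quad(0\le p_i<r_i).$$

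Let $p,q\in B$ and $s=p+q-D\cdot\beta$, and suppose that $p_i,q_i,|s_i|<r_i$ for all $i$. The coefficient of $t^\beta$ in $1_p*1_q$ lies in the sector with contact orders $s$, and it has degree $\sum s_i/r_i$. That sector has age
$$\sum_i s_i/r_i+\#\{i:s_i<0\}.$$
So the coefficient vanishes unless $s\in B$, in which case it is a multiple of $1_s$. The orbifold pairing of $1_s$ with $r_s\mathrm{pt}_{-s}$ is $1$. Hence
$$[t^\beta]\,(1_p*1_q)=\begin{cases}r_s\langle1_p,1_q,\mathrm{pt}_{-s}\rangle^{\mathcal X}_\beta\,1_s& s\in B,\\ 0&s\notin B.\end{cases}\tag{2}$$

Now fix $p,q,\beta$, and discard all $t^{\beta'}$ with $\beta'\not\le\beta$. Only finitely many indices occur in what follows. Choose $\mathbf b$ with support $\sigma$, and then $\vec r$, so large that (2) and Theorems A and C apply to all of them. By (2),
$$1_p*1_q=\sum_{s,\beta'} N^{\beta'}_{p,q,-s}\,t^{\beta'}1_s .$$

For $k$ supported in $\sigma$ and in the relevant finite range, identify $1_{\mathbf b-k}$ with the monomial $\mathsf x^k$. Since $\sigma$ is maximal, $\mathbf b-k+p-D\cdot\beta'$ lies in $B$ exactly when $D\cdot\beta'-p$ is supported in $\sigma$. In that case Theorem A shows that the coefficient given by (2) for $1_p*1_{\mathbf b-k}$ is $T_p^{\beta'}$, whatever $k$ is. Thus
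$$1_p*\mathsf x^k=\vartheta_p\,\mathsf x^k .$$
The same holds with $q$ or $s$ in place of $p$. Associativity now gives
$$\vartheta_p\vartheta_q=1_p*(1_q*\mathsf x^0)=(1_p*1_q)*\mathsf x^0=\sum_{s,\beta'} N^{\beta'}_{p,q,-s}\,t^{\beta'}\vartheta_s .$$
Since $\beta$ was arbitrary, Theorem B follows. ∎

## 7. The coefficients depend on the cone

**Proposition 4.** *Theorem 1.5 of [Y] fails for $X=\mathbb P^1\times\mathbb P^1$, with $D_1$ the diagonal, $D_2=\{0\}\times\mathbb P^1$, $D_3=\mathbb P^1\times\{\infty\}$ and $\beta=[D_3]$.*

*Proof.* The divisor $D$ is an anticanonical triangle, and $D\cdot\beta=(1,1,0)$. Write $T_{ij}(p)$ for $T_p^\beta$ on the cone $\{i,j\}$, and $e_i$ for the standard basis vectors. For $D\cdot\beta-p=e_2,\ e_1,\ -e_1$ respectively, the cited theorem asserts that
$$T_{12}(e_1)=T_{23}(e_1),\quad T_{12}(e_2)=T_{13}(e_2),\quad T_{12}(2e_1+e_2)=T_{13}(2e_1+e_2).\tag{3}$$

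The Chen–Ruan product of $1_p$ and $1_q$ is $1_{p+q}$ when $p+q\in B$ and $p_i+q_i<r_i$ for all $i$. Hence $N^0_{p,q,-p-q}=1$ if $p+q\in B$, and $T^0_p=1$ if $\operatorname{supp}p\subset\sigma$.

Put $N=N^\beta_{2e_1,e_2,-e_1}$. The class $\beta$ is indecomposable. Taking the coefficient of $t^\beta$ in Theorem B for $\vartheta_{e_1}^2$ and $\vartheta_{2e_1}\vartheta_{e_2}$ therefore gives
$$\begin{aligned}2T_{12}(e_1)&=T_{12}(2e_1),\\ T_{12}(2e_1)+T_{12}(e_2)&=T_{12}(2e_1+e_2)+N,\\ T_{13}(e_2)&=T_{13}(2e_1+e_2)+N.\end{aligned}$$
Together with (3), these equations force $T_{23}(e_1)=0$.

We show that in fact $T_{23}(e_1)>0$. Both mid-age markings map to the point $D_2\cap D_3$, so there is only one possible coarse stable map. It consists of the line $D_3$, with the first marking at $D_1\cap D_3$, and a contracted component carrying the other two markings. By (T2), $\overline M(\mathcal X)$ has dimension at most zero. Its virtual dimension is zero, so its virtual class is its fundamental class.

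It remains to see that this stack is nonempty. Read the mid-ages as contact orders, as in §2, and use the notation of §5. The bundles $\Lambda_1$ and $\Lambda_3$ are trivial, while $\Lambda_2$ has degree $1$ on the line and $-1$ on the contracted component.

Give the node $y$ index $r_2$. Take $L_1$ and $L_3$ trivial, with $u_1=1$ and $u_3=0$. Take $L_2$ to be $\mathcal O(y)$ on the line and $\mathcal O(-y)$ on the contracted component, of degrees $\pm1/r_2$. Let $u_2$ be the canonical section on the line, extended by zero. These data define a lift to $\mathcal X$. So $T_{23}(e_1)>0$, and the three identities in (3) cannot all hold. ∎
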